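\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Cl}{\C\mathrm{l}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ch}{\on{Ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cox}{\mathsf{h}^\vee}
\newcommand{\da}{\dashrightarrow}
\newcommand{\dirac}{\slashed{\partial}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

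\begin{document}

\title[A Dirac operator for the fixed point formula]{A Dirac operator for the fixed point formula of group-valued moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, pre-quantized quasi-Hamiltonian space for a compact, simply connected group $G$. Meinrenken defined its quantization $\Q(M)\in R_k(G)$ through twisted $K$-homology, and computed it by a fixed point formula. We give a short proof of this formula that needs no twisted localization theorem. Pairing with one Bott class shows that $\Q(M)$ times the Weyl denominator is, on a finite subgroup of the maximal torus, the index of an ordinary Dirac operator on $M$. The fixed point formula is the Atiyah-Segal-Singer formula for that operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}

\section{Introduction}

Suppose a compact Lie group $G$ acts in Hamiltonian fashion on a compact, pre-quantized symplectic manifold $M$. The quantization of $M$ is then the equivariant index of a $\Spin_c$-Dirac operator, and the Atiyah-Segal-Singer theorem computes its value at $t\in G$ from the fixed point set $M^t$.

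For the q-Hamiltonian spaces of \cite{AMM}, the moment map $\Phi$ takes values in $G$, and $M$ may fail to be $\Spin_c$. Assume that $G$ is simply connected. By \cite{AM,M}, a pre-quantization at level $k$ still determines a Morita morphism
\[ (\Phi,\F)\colon (M,\Cl(TM))\da (G,\A), \]
where $\A$ is a Dixmier-Douady bundle at the shifted level $l=k+\cox$. Meinrenken \cite{M} defines $\Q(M)$ as the image $\Phi_*[M]\in K_0^G(G,\A)$ of the fundamental class. By the Freed-Hopkins-Teleman theorem this group is the fusion ring $R_k(G)$, whose elements are determined by their values at certain regular elements $t=t_\lambda$ of a maximal torus $T$. The main theorem of \cite{M} gives these values as sums over the components of $M^t$:
\begin{equation}\label{eq:intro}
\Q(M)(t)=\sum_{F\subset M^t}\int_F\frac{\widehat{A}(F)\,\Ch(\mathcal{L}_F,t)^{1/2}}{D_\R(\nu_F,t)}.
\end{equation}

In this paper we obtain \eqref{eq:intro} as the equivariant index formula of a Dirac operator on $M$. The $t_\lambda$ lie in a finite subgroup $T_l\subset T$, and $\A|_T$ has a $T_l$-equivariant Morita trivialization $\D$. Let $\Delta$ be the Weyl denominator. There are three steps.
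\begin{enumerate}
\item[(i)] The Bott class for the normal directions to $T$, tensored with $\D$, is a $T_l$-equivariant twisted $K$-theory class $b$ on $G$. Its restriction to $T$ is $\Delta\cdot[\D]$.
\item[(ii)] Every class in $K_0^G(G,\A)$ comes from the group unit. Hence pairing with $b$ is multiplication by $\Delta$.
\item[(iii)] The pull-back $\Phi^*b$ is a $K$-theory class for $\Cl(TM)$, so it is the class of a Clifford module $\W\to M$ of finite rank.
\end{enumerate}
Together they give the following identity in $R(T_l)$:
\begin{equation}\label{eq:oneline}
\Delta\cdot\Q(M)=\pair{b}{\Phi_*[M]}=\pair{\Phi^*b}{[M]}=\on{index}_{T_l}(\dirac_\W).
\end{equation}
Since $\Phi$ maps $M^t$ into $T$, the class of $\W$ along $M^t$ is $\Delta$ times a spinor bundle. To get \eqref{eq:intro}, one applies the Atiyah-Segal-Singer theorem and cancels $\Delta(t)$.

The proof in \cite{M} first extends the Atiyah-Segal localization theorem to twisted $K$-homology, by a Mayer-Vietoris induction (see \cite{FHT2} for twisted $K$-theory). It applies this theorem to both $G$ and $M$, and rewrites evaluation at $t$ through the inverse of the localization isomorphism. The resulting terms are then identified using Dirac operators on non-compact neighborhoods of the $F$. Equation \eqref{eq:oneline} replaces these steps. The two substantial theorems that we quote are also used in \cite{M}: the Freed-Hopkins-Teleman theorem, which defines the left hand side of \eqref{eq:intro}, and the classical index theorem, which supplies the integrand on the right. We treat the full generality of \cite[Theorem 5.6]{M}, allowing any Morita morphism $(\Phi,\F)$ and any coefficient bundle. There the local terms are also described in untwisted $K$-homology. Section \ref{subsec:khom} derives that version from the same class $b$, with no index theorem.

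The right hand side of \eqref{eq:intro} goes back to Alekseev-Meinrenken-Woodward \cite{AMW}. The trivialization $\D$ is due to Meinrenken \cite{M,M2}, and dividing by an Euler class is the device of Atiyah-Segal \cite{AS2}. The closest earlier work is that of Loizides-Song \cite{LS} and Loizides \cite{L1}, from which we take the idea of extracting a Weyl numerator with the Bott class of $\g/\t$. These papers keep the full $T$-action. They therefore work on a non-compact covering space, with $L^2$-indices, crossed products and, in \cite{L1}, an assembly map. A distributional fixed point formula in that setting is proved in \cite{L2}. Our observation is that after restriction to $T_l$ the Bott class lives on $G$ itself, so that the Dirac operator lives on the compact manifold $M$.

\tableofcontents

\section{Twisted equivariant $K$-homology}

This Section fixes notation and lists the standard facts that we use. Here $G$ may be any compact Lie group. Algebras, modules and tensor products are $\Z_2$-graded.

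\subsection{Morita morphisms}
A \emph{$G$-DD bundle} $\A\to X$ is a locally trivial, $G$-equivariant bundle of algebras of compact operators. A \emph{Morita morphism} $(\Psi,\E)\colon (X_1,\A_1)\da(X_2,\A_2)$ consists of a proper $G$-map $\Psi$ and an equivariant bundle $\E$ of $\Psi^*\A_2$--$\A_1$ equivalence bimodules. A \emph{Morita trivialization} of $\A$ is a morphism $(\id,\D)\colon (X,\A)\da(X,\C)$. It exists if and only if the Dixmier-Douady class in $H^3_G(X,\Z)\times H^1_G(X,\Z_2)$ vanishes \cite{AStw}, and any two differ by a graded equivariant line bundle. For the Clifford bundle of a Euclidean bundle of even rank, a Morita trivialization is a spinor bundle, that is, a $\Spin_c$-structure.

\subsection{The index pairing}
Using Kasparov's groups \cite{B,K}, put
\[ K^0_G(X,\A)=KK_G(\C,\Gamma_0(X,\A)),\qquad K_0^G(X,\A)=KK_G(\Gamma_0(X,\A),\C).\]
We omit $\A$ if $\A=\C$. The Kasparov product is an $R(G)$-bilinear pairing $\pair{\cdot}{\cdot}$ of these two groups, with values in $R(G)$. For $X=\pt$ and $\A=\C$ it is the product of $R(G)$.

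A Morita morphism defines a class $[\Gamma_0(\E),0]\in KK_G(\Gamma_0(\A_2),\Gamma_0(\A_1))$. Products with this class give the push-forward $\Psi_*$ in $K$-homology and the pull-back $\Psi^*$ in $K$-theory. Both are functorial, and by associativity
\begin{equation}\label{eq:adj}
\pair{b}{\Psi_*x}=\pair{\Psi^*b}{x}.
\end{equation}
In the same way, extension by zero from an invariant open set, in $K$-theory, is adjoint to restriction to that set, in $K$-homology. If $X$ is compact, a Morita trivialization $\D$ has a class $[\D]\in K^0_G(X,\A)$, the pull-back of $1\in K^0_G(X)$.

\subsection{Bott classes}
Let $V$ be a finite-dimensional unitary $G$-module. The graded module $\wedge V$ has character $\Delta_V(g)=\det_V(1-g)$. For $v\in V$, let $c(v)$ be exterior multiplication by $v$ plus its adjoint, so that $c(v)^2=|v|^2$. An equivariant map $f\colon U\to V$ with $1-|f|^2\in C_0(U)$ defines a class
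\[ \beta_f=[C_0(U,\wedge V),\,c(f)]\in K^0_G(U).\]
Over a compact invariant set $Z\subset U$, the operator $c(f)$ is compact and can be deformed to $0$. Thus
\begin{equation}\label{eq:bott}
\beta_f|_Z=\Delta_V.
\end{equation}

\subsection{Dirac operators}
Let $M$ be a compact Riemannian $G$-manifold of even dimension with an invariant orientation, and $E\to M$ an equivariant Hermitian vector bundle. We write
\[ [M,E]=[E]\cap[M]\in K_0^G(M,\Cl(TM))\]
for Kasparov's fundamental class with coefficients in $E$. A \emph{Clifford module} over an invariant submanifold $X\subset M$ is a smooth, graded, equivariant Hermitian bundle $\W$ of finite rank, with a right action of $\Cl(TM)|_X$. For compact $X$ it has a class $[\W]=[\Gamma(\W),0]$, and for open $X$ it has a Dirac operator $\dirac_\W$. The following Lemma is standard; a proof is included in Appendix \ref{app:cliff}.

\begin{lemma}\label{lem:cliff}
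\begin{enumerate}
\item[(a)] For compact $X$, the group $K^0_G(X,\Cl(TM)|_X)$ is the Grothendieck group of Clifford modules over $X$, modulo the relation that reversing the grading changes the sign. In particular, each element is the class of one Clifford module.
\item[(b)] For a Clifford module $\W$ over $M$,
\[ \pair{[\W]}{[M,E]}=\on{index}_G(\dirac_{\W\otimes E}).\]
\item[(c)] Let $U\subset M$ be open and invariant, and $\Sp$ an equivariant spinor bundle defined near $\overline{U}$. Then $(\id,\Sp)$ pushes $[M,E]|_U$ forward to $[\dirac_{\Sp\otimes E}]\in K_0^G(U)$.
\end{enumerate}
\end{lemma}

Now let $t\in G$ be central, and assume that each component $F$ of $M^t$ is $G$-invariant. Let $\nu_F$ be its normal bundle. For a Clifford module $\W$ over $F$, Clifford multiplication $\W^+\to\W^-$ by vectors tangent to $F$ defines a class $\sigma_\W\in K^0_G(TF)$. With $TF$ oriented as in \cite{AS3}, put
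\[ I_F(\W)=\int_{TF}\frac{\Ch(\sigma_\W,t)\,\on{Td}(TF\otimes\C)}{\Ch(\lambda_{-1}(\nu_F\otimes\C),t)}.\]

\begin{theorem}[Atiyah-Segal-Singer \cite{AS2}, {\cite[\S 3]{AS3}}]\label{th:ass}
For every Clifford module $\W$ over $M$, one has $\on{index}_G(\dirac_\W)(t)=\sum_F I_F(\W|_F)$.
\end{theorem}

The symbol $\sigma_\W$ is additive in $\W$, changes sign with the grading, and commutes with tensoring by $G$-modules. By Lemma \ref{lem:cliff}(a), $I_F$ is therefore a homomorphism on $K^0_G(F,\Cl(TM)|_F)$, and
\begin{equation}\label{eq:linear}
I_F(\chi\cdot w)=\chi(t)\,I_F(w),\qquad \chi\in R(G).
\end{equation}
If $\Sp_F$ is a spinor bundle for $TM|_F$, with associated line bundle $\mathcal{L}_F$, then $I_F(\Sp_F\otimes E)$ is the usual $\Spin_c$ fixed point contribution. As an integral over $F$ it reads
\begin{equation}\label{eq:spinc}
I_F(\Sp_F\otimes E)=\int_F\frac{\widehat{A}(F)\,\Ch(E|_F,t)\,\Ch(\mathcal{L}_F,t)^{1/2}}{D_\R(\nu_F,t)}.
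\end{equation}
See \cite[Chapter 6]{BGV} for this classical expression, and \cite{AMW} or \cite[\S 5.3]{M} for the notation and the choice of square roots. Of the shape of $I_F$, our argument uses only \eqref{eq:linear}.

\section{Localization}

From now on $G$ is compact, connected and simply connected, with $N$ simple factors, and acts on itself by conjugation. Choose a maximal torus $T$ with integral lattice $\Lambda\subset\t$, and a system of positive roots. Let $\mathfrak{A}$ be the fundamental alcove and $\rho$ the half-sum of positive roots. For $l\in\Z^N$, let $B_l$ be the invariant form on $\g$ equal to $l_j$ times the basic inner product on the $j$-th factor.

Fix $k\in\Z^N$ with $k_j\ge0$, and put $l=k+\cox$, where $\cox$ lists the dual Coxeter numbers. Define
\[ T_l=B_l^\sharp(\Lambda^*)/\Lambda,\qquad \Lambda_k^*=\Lambda^*\cap B_k^\flat(\mathfrak{A}),\qquad t_\lambda=\exp\big(B_l^\sharp(\lambda+\rho)\big)\in T_l\]
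for $\lambda\in\Lambda^*_k$. Each $t_\lambda$ is regular. Hence its centralizer is $T$, and
\[ \Delta(t)=\prod_{\alpha>0}(1-t^{-\alpha})\]
is non-zero at $t_\lambda$. The fusion ring is $R_k(G)=R(G)/I_k(G)$, where $I_k(G)$ consists of the characters that vanish at every $t_\lambda$.

Let $\A\to G$ be a $G$-DD bundle at level $l$. This means that its class in $H^3_G(G,\Z)\cong\Z^N$ is represented by the equivariant Cartan form
\[ \eta_G(\xi)=\tfrac1{12}B_l(\theta^L,[\theta^L,\theta^L])-\tfrac12B_l(\theta^L+\theta^R,\xi).\]
The $H^1_G(G,\Z_2)$-component is automatically zero. The inclusion of the group unit lifts to a $G$-equivariant Morita morphism $(i,\F_i)\colon(\pt,\C)\da(G,\A)$, unique up to parity, which we fix.

\begin{theorem}[Freed-Hopkins-Teleman \cite{FHT}; see also \cite{M2}]\label{th:fht}
The map $i_*\colon R(G)\to K_0^G(G,\A)$ is surjective, and its kernel is $I_k(G)$.
\end{theorem}

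This is the identification of $K_0^G(G,\A)$ with $R_k(G)$. Thus $x(t_\lambda)$ means $\chi(t_\lambda)$, for any $\chi\in R(G)$ with $x=i_*\chi$. All pairings below are $T_l$-equivariant, with $G$-equivariant classes restricted to $T_l$.

\subsection{Restriction to the maximal torus}
The first Lemma provides the data needed to state the fixed point formula. It is due to Meinrenken \cite[\S 5.1]{M}, and we recall the argument.

\begin{lemma}\label{lem:triv}
The bundle $\A|_T$ has a $T_l$-equivariant Morita trivialization $\D$ for which $\D_e\otimes_{\A_e}\F_i$ is the trivial even representation of $T_l$.
\end{lemma}
\begin{proof}
The form $\eta_G$ pulls back to $-B_l(\theta_T,\xi)$, where $\theta_T$ is the Maurer-Cartan form of $T$. The group $H^3_T(T,\Z)=H^3(T\times BT,\Z)$ is torsion free. Hence the $T$-equivariant class of $\A|_T$ is
\[ -\sum_j\varpi_j\otimes B_l^\flat(\alpha_j^\vee)\ \in\ \Lambda^*\otimes\Lambda^*=H^1(T,\Z)\otimes H^2(BT,\Z),\]
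for dual bases $\varpi_j$ of $\Lambda^*$ and $\alpha_j^\vee$ of $\Lambda$. Each weight $B_l^\flat(\alpha_j^\vee)$ is trivial on $T_l$, so the $T_l$-equivariant class vanishes. The condition at $e$ is arranged by tensoring with a graded one-dimensional representation.
\end{proof}

Fix any such $\D$.

\begin{proposition}\label{prop:b}
There is a class $b\in K^0_{T_l}(G,\A)$ with $b|_T=\Delta\cdot[\D]$.
\end{proposition}
\begin{proof}
Give $\t^\perp\subset\g$ the complex structure whose weights are the negative roots, so that $\Delta_{\t^\perp}=\Delta$. For small $\epsilon>0$, the $T$-equivariant map $(u,\xi)\mapsto u\exp(\epsilon\xi)$ identifies $T\times\{\xi\in\t^\perp:|\xi|<1\}$ with an open neighborhood $U$ of $T$. The coordinate $\xi$ defines a Bott class $\beta_\xi\in K^0_{T_l}(U)$.

Since $U$ deformation retracts equivariantly onto $T$, the bundle $\A|_U$ is $T_l$-equivariantly Morita trivial. After tensoring with a graded line bundle pulled back from $T$, a trivialization of $\A|_U$ extends $\D$. We call it $\D$ again. Pull $\beta_\xi$ back under $(\id,\D)$ and extend by zero, obtaining
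\[ b=[\Gamma_0(U,\wedge\t^\perp\otimes\D),\ c(\xi)]\in K^0_{T_l}(G,\A).\]
Its restriction to $T$ is $\Delta\cdot[\D]$ by \eqref{eq:bott}.
\end{proof}

\subsection{The evaluation map}

\begin{proposition}\label{prop:ev}
If $x=i_*\chi\in K_0^G(G,\A)$, then $\pair{b}{x}=(\Delta\chi)|_{T_l}$. In particular,
\[ \pair{b}{x}(t_\lambda)=\Delta(t_\lambda)\,x(t_\lambda)\qquad\text{for all }x\in K_0^G(G,\A).\]
\end{proposition}
\begin{proof}
Since $e\in T$, we have $i^*b=\Delta\cdot[\D_e\otimes_{\A_e}\F_i]=\Delta$. By \eqref{eq:adj}, it follows that $\pair{b}{i_*\chi}=\pair{i^*b}{\chi}=\Delta\chi$. Every $x$ is of this form by Theorem \ref{th:fht}.
\end{proof}

\subsection{Localization formula}
Consider a compact Riemannian $G$-manifold $M$ of even dimension, a $G$-equivariant Hermitian vector bundle $E\to M$, and a $G$-equivariant Morita morphism
\[ (\Phi,\F)\colon(M,\Cl(TM))\da(G,\A).\]
Then $M$ is orientable, because $w_1(M)$ is the $H^1$-component of the class of $\Cl(TM)$, and so is pulled back from $G$. The connected group $G$ preserves any orientation. The quantization is
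\[ \Q(M,E)=\Phi_*[M,E]\in K_0^G(G,\A)=R_k(G).\]

Let $t=t_\lambda$. Each component $F$ of $M^t$ is $T$-invariant, and $\Phi(F)$ lies in the centralizer $T$ of $t$. Composing $\F$ with $\D$ gives a $T_l$-equivariant spinor bundle for $TM|_F$,
\[ \Sp_F=(\Phi|_F)^*\D\otimes_{\Phi^*\A}\F|_F.\]
Its fixed point contribution is the integral \eqref{eq:spinc}, which we denote by
\[ \Q(\nu_F,E)(t)=I_F(\Sp_F\otimes E).\]

\begin{theorem}[Meinrenken {\cite[Theorem 5.6]{M}}]\label{th:main}
For every $\lambda\in\Lambda_k^*$ and every $\D$ as in Lemma \ref{lem:triv},
\[ \Q(M,E)(t_\lambda)=\sum_{F\subset M^{t_\lambda}}\Q(\nu_F,E)(t_\lambda).\]
\end{theorem}
\begin{proof}
Put $t=t_\lambda$. Proposition \ref{prop:ev} and \eqref{eq:adj} give
\begin{equation}\label{eq:global}
\Delta(t)\,\Q(M,E)(t)=\pair{\Phi^*b}{[M,E]}(t).
\end{equation}
Since $\Phi|_F$ factors through $T$, Proposition \ref{prop:b} gives
\begin{equation}\label{eq:local}
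(\Phi^*b)|_F=\Delta\cdot[\Sp_F].
\end{equation}
By Lemma \ref{lem:cliff}(a), $\Phi^*b=[\W]$ for a $T_l$-equivariant Clifford module $\W$ over $M$. Using Lemma \ref{lem:cliff}(b), then Theorem \ref{th:ass}, and then \eqref{eq:local} with \eqref{eq:linear}, we find
\begin{align*}
\Delta(t)\,\Q(M,E)(t)&=\on{index}_{T_l}(\dirac_{\W\otimes E})(t)\\
&=\sum_F I_F(\W|_F\otimes E)=\Delta(t)\sum_F I_F(\Sp_F\otimes E).
\end{align*}
Now divide by $\Delta(t)\neq0$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(a)] Only the surjectivity in Theorem \ref{th:fht} was needed. The inclusion $\ker i_*\subset I_k(G)$, which makes $x(t_\lambda)$ well defined, follows from the first statement of Proposition \ref{prop:ev}.
\item[(b)] The module $\W$ does not depend on $\lambda$, and its index determines $\Q(M,E)$ directly. Write $\Q(M,E)=i_*\sum_{\mu\in\Lambda^*_k}N(\mu)\chi_\mu$, with $\chi_\mu$ the irreducible character of highest weight $\mu$. By Proposition \ref{prop:ev} and the Weyl character formula, for $t\in T_l$,
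\[ \on{index}_{T_l}(\dirac_{\W\otimes E})(t)=\sum_{\mu\in\Lambda^*_k}N(\mu)\sum_{w\in W}\det(w)\,t^{w(\mu+\rho)-\rho}.\]
The weights $w(\mu+\rho)$ are distinct modulo $B_l^\flat(\Lambda)$, since each $\mu+\rho$ is interior to the alcove $B_l^\flat(\mathfrak{A})$. So $N(\mu)$ is the multiplicity of $t^\mu$ in the index. This is a finite version of the Weyl-Kac numerator in \cite{LS,L1}.
\end{enumerate}
\end{remarks}

\subsection{The fixed point contributions in $K$-homology}\label{subsec:khom}
In \cite{M} the number $\Q(\nu_F,E)(t)$ is also given the following description, which classically agrees with \eqref{eq:spinc}. We show that in this form Theorem \ref{th:main} follows from \eqref{eq:global} and \eqref{eq:local} without Theorem \ref{th:ass}.

Choose small, disjoint, $T_l$-invariant open tubular neighborhoods $U_F$ of the components $F$, and extend $\Sp_F$ to a spinor bundle near $\overline{U}_F$. Let $x_F\in K_0^{T_l}(U_F)$ be the class of its Dirac operator with coefficients in $E$. Write $j\colon F\to U_F$ for the inclusion and $p\colon F\to\pt$ for the constant map. The contribution is obtained by localizing $x_F$ to $F$, pushing to a point, and evaluating at $t$. That is, one writes
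\[ \chi_F\cdot x_F=j_*y_F,\qquad y_F\in K_0^{T_l}(F),\quad \chi_F\in R(T_l),\quad \chi_F(t)\ne0,\]
and puts $\Q(\nu_F,E)(t)=(p_*y_F)(t)/\chi_F(t)$.

\begin{proof}[Proof of Theorem \ref{th:main} in this form]
Embed $M$ equivariantly in a unitary $T_l$-module $V_0$, and put $V=(t-1)V_0$. Then $\Delta_V(t)\neq0$. The equivariant map $f_0\colon M\to V$, $m\mapsto tm-m$, vanishes exactly on $M^t$. Choose $\epsilon>0$ with $|f_0|\ge\epsilon$ outside $U=\bigcup_F U_F$, and put $f=f_0/\max(\epsilon,|f_0|)$.

Since $|f|=1$ outside $U$, we have a Bott class $\beta_f\in K^0_{T_l}(U)$. By excision and \eqref{eq:bott}, its extension by zero to $M$ is $[C(M,\wedge V),c(f)]=\Delta_V$. Hence $\Delta_V\cdot\Phi^*b$ is the extension by zero of
\[ \beta_f\cdot\Phi^*b\in K^0_{T_l}(U,\Cl(TU)).\]
On $U_F$, this class is the pull-back of some $a_F\in K^0_{T_l}(U_F)$ under the Morita isomorphism $(\id,\Sp_F)$. By \eqref{eq:bott} and \eqref{eq:local}, $j^*a_F=\Delta_V\Delta$. Lemma \ref{lem:cliff}(c) and adjointness now give
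\begin{gather*}
\Delta_V\,\pair{\Phi^*b}{[M,E]}=\sum_F\pair{a_F}{x_F},\\
\chi_F\,\pair{a_F}{x_F}=\pair{j^*a_F}{y_F}=\Delta_V\Delta\cdot p_*y_F.
\end{gather*}
Evaluate at $t$, use \eqref{eq:global}, and cancel $\Delta_V(t)\Delta(t)$.
\end{proof}

\appendix

\section{Clifford modules}\label{app:cliff}
We take $v^2=|v|^2$ in $\Cl(TM)$. A right module $\W$ has Dirac operator $\sum_j\hat c(e_j)\nabla_{e_j}$, where $\hat c(v)w=(-1)^{|w|}wv$.

The class $[M,E]$ is represented on $L^2(M,\wedge T^*M\otimes E)$ as follows \cite[\S 4]{K}. Let $\varepsilon(v)$ and $\iota(v)$ denote exterior product and contraction. The Clifford algebra acts by $v\mapsto\varepsilon(v)+\iota(v)$. The operator is $\mathsf{F}=D(1+D^2)^{-1/2}$, where
\[ D=\sum_j(\varepsilon(e_j)-\iota(e_j))\nabla_{e_j}\]
is $d+d^*$ coupled to $E$.

\begin{proof}[Proof of Lemma \ref{lem:cliff}]
(a) Put $\mathsf{B}=\Gamma(X,\Cl(TM))$. The volume element $\gamma\in\mathsf{B}$, normalized by $\gamma^2=1$, is invariant, and conjugation by $\gamma$ is the grading of $\mathsf{B}$. If $\delta$ is the grading operator of a Hilbert $\mathsf{B}$-module, then $w\mapsto(\delta w)\gamma$ is a $\mathsf{B}$-linear grading operator with the same odd endomorphisms. This identifies Kasparov cycles for $\mathsf{B}$, and their homotopies, with those for the trivially graded algebra.

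For a trivially graded unital algebra, $KK_G(\C,\mathsf{B})$ is the Grothendieck group of finitely generated projective equivariant modules \cite[\S\S 11, 17, 20]{B}. Such modules are the spaces of sections of ungraded Clifford modules, which may be taken smooth. Under the identification above, a graded Clifford module is a pair of ungraded ones, and its class is their difference. Reversing the grading exchanges the two. This proves (a).

(b), (c) Let $\W$ be a Clifford module defined near $\overline U$. Write it as the range of a smooth, invariant, even projection $P$ on $V\otimes\Cl(TM)$, for some finite-dimensional graded $G$-module $V$. The Kasparov product of $[\Gamma_0(U,\W),0]$ with $[M,E]|_U$ is represented by the compression of $1\otimes\mathsf{F}$ to the range of $P$ in $V\otimes L^2(U,\wedge T^*M\otimes E)$. This range consists of the $L^2$-sections of
\[ \W\otimes_{\Cl(TM)}\wedge T^*M\otimes E\ \cong\ \W\otimes E,\]
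where $w\otimes1$ corresponds to $w$. The operator $1\otimes(\varepsilon(v)-\iota(v))$ sends $w\otimes1$ to $(-1)^{|w|}wv\otimes 1$, so it corresponds to $\hat c(v)$.

The compression is therefore a pseudo-differential operator of order zero whose principal symbol is the normalized symbol of $\dirac_{\W\otimes E}$. Two such operators differ by a locally compact operator, so the product is $[\dirac_{\W\otimes E}]\in K_0^G(U)$. Taking $\W=\Sp$ gives (c). Taking $U=M$ and pushing to a point gives (b).
\end{proof}

\end{document}
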